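\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BL}{\mathfrak{BL}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title{A Classification of the Fra\"iss\'e Banach Lattices of Infinite Cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Fra\"iss\'e Banach lattices of infinite cotype that are limits of sequences of finite dimensional lattices. They are the $p$-convexifications of Tursi's universal lattice $\BL$, an $M$-space $\M$, and the Bochner lattices $L_p(\M)$, where $1\le p<\infty$. This follows from a classification of the closed amalgamation classes of finite dimensional Banach lattices that contain $\ell_\infty^2$. In particular, a Fra\"iss\'e lattice containing the three dimensional lattice $\ell_1^2\oplus_\infty\R$ contains every separable Banach lattice isometrically.
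\end{abstract}

\maketitle
\parindent=0pt
\parskip=4pt

\section{Introduction}

Several homogeneous Banach lattices have been constructed in recent years. This paper asks which others exist, and answers the question for Fra\"iss\'e lattices of infinite cotype. These include every Fra\"iss\'e lattice whose norm is not order continuous.

The corresponding problem for Banach spaces is due to Ferenczi, Lopez-Abad, Mbombo and Todorcevic \cite{FLMT}. They call a space Fra\"iss\'e if almost isometric embeddings of its finite dimensional subspaces are close to surjective isometries. They ask whether the Gurarij space and the spaces $L_p(0,1)$, $p\neq 4,6,8,\dots$, are the only separable examples. In infinite cotype they observe that only the Gurarij space occurs: the Maurey--Pisier theorem provides the spaces $\ell_\infty^n$, and these almost contain every finite dimensional space.

That argument gives little for lattices, because the only sublattices of $\ell_\infty^n$ are the lattices $\ell_\infty^k$. In fact there is more than one example. A Fra\"iss\'e $M$-space is constructed in \cite[Section 6]{FLMT}. Tursi \cite{T1} and Avil\'es and Tradacete \cite{AT} proved that Banach lattices have the Amalgamation Property, and Tursi used it to obtain a separable, isometrically universal, approximately ultra-homogeneous lattice $\BL$. Convexification carries such results over to $p$-convex lattices (compare \cite{GS}).

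We show that only one further family is possible. Let $\K$ be a class of finite dimensional Banach lattices which is closed under sublattices and limits and which contains $\ell_\infty^2$. Then $\K$ has the Amalgamation Property if and only if it is one of the following, where $1\le p<\infty$ (Theorem \ref{t:classes}):
\begin{itemize}
\item the class of finite dimensional $M$-spaces;
\item the class generated by the lattices $\ell_p^m(\ell_\infty^n)$;
\item the class of all finite dimensional $p$-convex lattices.
\end{itemize}
This determines the finite dimensional structure of every Fra\"iss\'e lattice of infinite cotype. If the lattice is also the closure of an increasing sequence of finite dimensional sublattices, it is isometric to a certain $M$-space $\M$, to a Bochner lattice $L_p(\M)$, or to a convexification $\BL^{(p)}$ (Theorem \ref{t:lattices}). To our knowledge the lattices $L_p(\M)$ are new examples. As consequences, $\BL$ is singled out by one three dimensional sublattice (Corollary \ref{c:universal}), and a variety of Banach lattices with the Amalgamation Property must be the variety of $M$-spaces or of $p$-convex lattices (Corollary \ref{c:varieties}).

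The result resembles the Lachlan--Woodrow classification of countable homogeneous graphs \cite{LW}. Give a finite graph the norm $\max_I\sum_{i\in I}|t_i|$, where $I$ runs over the independent sets. An edge becomes $\ell_\infty^2$, a non-edge becomes $\ell_1^2$, and a path on three vertices becomes $\ell_1^2\oplus_\infty\R$. The lattices $\M$, $L_1(\M)$ and $\BL$ then play the roles of the complete graph, the disjoint union of complete graphs, and the random graph. The proof has to be different, since amalgamation of norms has a continuum of possible outcomes. We use only estimates that hold in every amalgam. Upper bounds come from convexity, lower bounds come from norming functionals, and an average along a long path produces the configurations that are not forced directly.

In finite cotype, the lattices $L_p(0,1)$ are Fra\"iss\'e \cite{FLMT}, and $L_p(L_q)$ is approximately ultra-homogeneous when $p/q\notin\N$ \cite{T2}. We do not classify the examples of finite cotype; see Question \ref{q}.

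\section{Preliminaries}

Banach lattices are real, and \cite{LT,MN} are our general references. The unit ball of $X$ is $\mathbf B(X)$. A \textit{$C$-embedding} is a lattice homomorphism $f$ with $C^{-1}\|x\|\le\|f(x)\|\le C\|x\|$. An \textit{embedding} is a $1$-embedding. Isometries and automorphisms are surjective embeddings. A \textit{component} of $x\ge0$ is a vector $y$ with $y\wedge(x-y)=0$. The term \textit{$p$-convex} always means $p$-convex with constant one.

A finite dimensional lattice is $\R^n$ with the coordinatewise order, and its sublattices are the spans of disjoint positive vectors. Disjoint positive vectors $\overline x=(x_1,\dots,x_n)$, some of which may be zero, define a lattice seminorm
\[ N_{\overline x}(t)=\Big\|\sum_i t_ix_i\Big\|,\qquad t\in\R^n. \]
Conversely, a lattice seminorm on $\R^n$ defines a Banach lattice once its null coordinates are deleted. A class $\K$ of finite dimensional lattices is \textit{closed} if it contains every $F$ which, for each $C>1$, has a $C$-embedding into a member of $\K$. We write $\K(n)$ for the set of seminorms $N_{\overline x}$ on $\R^n$ arising in members of $\K$. If $\K$ is closed, then $\K(n)$ is closed under pointwise limits.

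The class $\K$ has the \textit{Amalgamation Property} (AP) if for all embeddings $f_j:E\to F_j$, $j=1,2$, between members of $\K$, there are $G\in\K$ and embeddings $g_j:F_j\to G$ with $g_1f_1=g_2f_2$. A finite dimensional lattice $R\supseteq E$ is a \textit{refinement} of $E$ if none of its atoms is disjoint from $E$. We say that $\K$ has the \textit{Refinement Property} (RP) if amalgamation is possible whenever $F_2$ is a refinement of $f_2(E)$. Thus, if $E\subseteq F\in\K$ and $R\in\K$ refines $E$, we may enlarge $F$ within $\K$ so that $E\subseteq R\subseteq F$. We then say that we \textit{refine $E$ to $R$}, and leave the enlargement implicit. The RP is convenient because of the following fact.
\begin{enumerate}
\item[($*$)] If $F$ and $R$ are finite dimensional sublattices of a Banach lattice and $R$ refines some $E\subseteq F$, then $F\cup R$ generates a finite dimensional sublattice.
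\end{enumerate}
Indeed, it is spanned by the atoms of $F$ disjoint from $E$ and the vectors $e\wedge r$, where $e$ and $r$ are atoms of $F$ and $R$ that are components of the same normalized atom of $E$.

If $F=(\R^n,\|\cdot\|)$ and $r>0$, let $F^{(r)}$ be $\R^n$ with $t\mapsto\||t|^r\|^{1/r}$. For $p\ge1$, the lattice $F^{(p)}$ is $p$-convex, and $F^{(1/p)}$ is normed exactly when $F$ is $p$-convex \cite[Section 1.d]{LT}. An embedding with matrix $(a_{ij})$ gives an embedding with matrix $(a_{ij}^r)$, and this respects composition. Hence $\K\mapsto\K^{(p)}$ is a bijection from closed classes to closed classes of $p$-convex lattices, and it preserves the AP and the RP in both directions.

Let $\mathcal M$ be the class of lattices isometric to some $\ell_\infty^n$, and let $\mathcal C_p$ be the class of finite dimensional $p$-convex lattices. Put $S_n=\{w\in[0,1]^n:\max_iw_i=1\}$. For a finite positive measure $\mu$ on $S_n$, let
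\[ N_\mu(t)=\int\max_i|t_i|w_i\,d\mu(w). \]
Let $\mathcal L_1$ be the class of lattices defined by these seminorms, and let $\mathcal L_p=\mathcal L_1^{(p)}$. Any seminorm $\int\max_i|t_i|w_i\,d\lambda$, with $w_i\ge0$ integrable functions on a measure space, has the form $N_\mu$: take for $\mu$ the image of $\|w\|_\infty\,d\lambda$ under $w/\|w\|_\infty$. The next lemma is known from the theory of max-stable distributions \cite{dHR,Mo}, and we include a proof for convenience.

\begin{lemma}\label{l:measures}
\begin{enumerate}
\item $N_\mu$ determines $\mu$. If $N_{\mu_k}\to N$ pointwise, then $N=N_\mu$ for some $\mu$, and $\mu_k\to\mu$ weak$^*$.
\item $\mathcal L_1$ is the smallest closed class containing every $\ell_1^m(\ell_\infty^n)$.
\item Every lattice seminorm on $\R^2$ has the form $N_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\nu$ be the image of $r^{-2}dr\otimes\mu$ under $(r,w)\mapsto rw$, $r>0$. For $t\ge0$ we have $\nu\{v:\max_it_iv_i>1\}=N_\mu(t)$. By inclusion and exclusion, $N_\mu$ determines $\nu$ on finite intersections of the sets $\{v_i>a\}$, $a>0$, and hence on all Borel subsets of $[0,\infty)^n\setminus\{0\}$. Finally $\mu(A)=\nu\{rw:r>1,\ w\in A\}$. The second assertion follows by compactness, since the mass of $\mu_k$ is $N_{\mu_k}(1,\dots,1)$.

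(2) Disjoint positive vectors $u_1,\dots,u_k$ in $(\R^n,N_\mu)$ give the seminorm $\int\max_j|t_j|\max_i(u_j(i)w_i)\,d\mu$. Together with (1), this shows that $\mathcal L_1$ is closed. It contains $\ell_1^m(\ell_\infty^n)$. Finitely supported measures are weak$^*$ dense and define sublattices of such spaces.

(3) The function $h(t)=N(1,t)$ is convex and nondecreasing on $[0,\infty)$, and its slope tends to $N(0,1)$. With $b=h'(0+)\ge0$,
\[ h(t)=h(0)+bt+\int_{(0,\infty)}(t-\tau)^+\,dh'(\tau). \]
Letting $t\to\infty$ in $h(t)-tN(0,1)\ge0$ gives $a:=h(0)-\int\tau\,dh'(\tau)\ge0$. Hence $N(s,t)=as+bt+\int\max(\tau s,t)\,dh'(\tau)$ for $s,t\ge0$.
\end{proof}

So each pair of disjoint positive vectors $x,y$ has a unique \textit{measure} $\mu$ on $S_2$ with $N_{(x,y)}=N_\mu$.

Following \cite{FLMT}, a Banach lattice $X$ is \textit{Fra\"iss\'e} if for all $k\in\N$ and $\varepsilon>0$ there is $\delta>0$ with the following property: for each $k$-dimensional sublattice $E\subseteq X$ and each $(1+\delta)$-embedding $f:E\to X$, some automorphism $U$ of $X$ satisfies $\|U|_E-f\|<\varepsilon$. Let $\K_X$ be the closed class of finite dimensional lattices that $C$-embed into $X$ for every $C>1$. If $X$ has infinite cotype, that is, no finite cotype, then $\ell_\infty^2\in\K_X$ \cite[1.f.3, 1.f.7 and 1.f.12]{LT}. As in \cite{T1}, $X$ is \textit{finitely branchable} if it is the closure of an increasing sequence of finite dimensional sublattices. We use three facts from \cite{T1} (Lemmas 3.2 and 3.8, Theorems 4.1 and 4.3).
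\begin{enumerate}
\item[(T1)] For each $C>1$, every finite dimensional lattice $C$-embeds into some $\ell_\infty^m(\ell_1^n)$.
\item[(T2)] Let $X=\overline{\bigcup X_n}$ with $X_n$ increasing sublattices. The inclusion of a finite dimensional sublattice $E\subseteq X$ is a norm limit of lattice homomorphisms $E\to\bigcup X_n$.
\item[(T3)] $\BL$ is finitely branchable and contains every separable Banach lattice isometrically. Every embedding of a finite dimensional sublattice of $\BL$ into $\BL$ is a norm limit of restrictions of automorphisms.
\end{enumerate}

Section \ref{s:classes} classifies the amalgamation classes. After checking the examples, we normalize the convexity exponent to $1$ and then distinguish two cases, according to whether $\ell_1^2\oplus_\infty\R$ is present. Section \ref{s:lattices} identifies the corresponding Fra\"iss\'e lattices, and Section \ref{s:consequences} gives the two applications.

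\section{Classes of Banach lattices with the Amalgamation Property}\label{s:classes}

Our goal in this section is the following theorem.

\begin{theorem}\label{t:classes}
For a closed class $\K$ containing $\ell_\infty^2$, the following are equivalent:
\begin{enumerate}
\item $\K$ has the AP.
\item $\K$ has the RP.
\item $\K=\mathcal M$, or $\K=\mathcal L_p$ or $\K=\mathcal C_p$ for some $1\le p<\infty$.
\end{enumerate}
\end{theorem}

These classes are distinct. The number $p$ is the least $r$ with $\ell_r^2$ in the class. Moreover, $\ell_1^2\oplus_\infty\R\notin\mathcal L_1$: if two normalized atoms of $(\R^n,N_\mu)$ span $\ell_\infty^2$, their weights agree almost everywhere, so spanning $\ell_\infty^2$ is a transitive relation on distinct atoms.

\subsection{The examples}

The case of $\mathcal C_1$ below is a finite dimensional form of the amalgamation theorem of \cite{T1,AT}.

\begin{proposition}\label{p:examples}
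The classes $\mathcal M$, $\mathcal L_p$ and $\mathcal C_p$ have the AP.
\end{proposition}

\begin{proof}
We may take $p=1$. Let $E\subseteq F_1,F_2$, and let $u_1,\dots,u_d$ be the atoms of $E$. Scale the atoms $e_i$ of $F_1$ and $e_j'$ of $F_2$ so that $u_k=\sum_{i\in I_k}e_i$ in $F_1$ and $u_k=\sum_{j\in J_k}e'_j$ in $F_2$. Let $I_0$ and $J_0$ index the remaining atoms, and put
\[ \Gamma=I_0\sqcup J_0\sqcup\bigsqcup_{k=1}^d I_k\times J_k. \]
Define $g_1:F_1\to\R^\Gamma$ by sending $e_i$ to the indicator of $\{i\}\times J_k$ if $i\in I_k$, $k\ge1$, and to the indicator of $\{i\}$ if $i\in I_0$. Define $g_2$ symmetrically. These lattice homomorphisms agree on $E$. We need a seminorm of the right kind on $\R^\Gamma$ that makes them isometric.

For $w\ge0$ indexed by the atoms of $F_1$, put $\pi_1w=(\max_{i\in I_k}w_i)_{k=1}^d$, and define $\pi_2$ likewise. If $\pi_1w=\pi_2w'$, set
\[ v_i=w_i\ (i\in I_0),\qquad v_j=w'_j\ (j\in J_0),\qquad v_{(i,j)}=\min(w_i,w'_j), \]
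and $\|x\|_{w,w'}=\max_\gamma|x_\gamma|v_\gamma$. Since $\max_{j\in J_k}v_{(i,j)}=w_i$ for $i\in I_k$, we have $\|g_1x\|_{w,w'}=\max_i|x_i|w_i$, and similarly for $g_2$. For $\mathcal M$ it is enough to take $w_i=\|e_i\|$ and $w_j'=\|e_j'\|$.

For $\mathcal L_1$, let $\mu_1$ represent the norm of $F_1$. Let $\mu_1^0$ be its restriction to $\{\pi_1w=0\}$, and let $\lambda_1$ be the image of $\|\pi_1w\|_\infty\,d\mu_1$ under $w\mapsto w/\|\pi_1w\|_\infty$. Then $\|x\|=\int\max_i|x_i|w_i\,d(\lambda_1+\mu_1^0)$ on $F_1$. Define $\mu_2^0$ and $\lambda_2$ in the same way. The images of $\lambda_1$ under $\pi_1$ and of $\lambda_2$ under $\pi_2$ are measures on $S_d$ representing the norm of $E$, so they coincide by Lemma \ref{l:measures}. By disintegration there is a measure $\lambda$ on $\{(w,w'):\pi_1w=\pi_2w'\}$ with marginals $\lambda_1$ and $\lambda_2$. Integrating $\|\cdot\|_{w,w'}$ against $\lambda+\mu_1^0\otimes\delta_0+\delta_0\otimes\mu_2^0$ gives the required seminorm.

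For $\mathcal C_1$, consider instead the pairs of positive functionals $w\in\mathbf B(F_1^*)$, $w'\in\mathbf B(F_2^*)$ that agree on $E$. Define $v_i$ and $v_j$ as before, and let $v_{(i,j)}=w_iw'_j/w(u_k)$ on $I_k\times J_k$, with $0/0=0$. Then $v\circ g_1=w$ and $v\circ g_2=w'$. Positive functionals on sublattices have positive extensions of the same norm, so every $w$ and every $w'$ occurs in some pair. Hence $\sup_{w,w'}\sum_\gamma|x_\gamma|v_\gamma$ is as required.
\end{proof}

\subsection{The convexity exponent}

For the rest of this section, $\K$ is a closed class with the RP. In the next lemma and in Lemma \ref{l:path}, $D$ is a finite dimensional lattice, possibly zero.

\begin{lemma}\label{l:doubling}
\begin{enumerate}
\item If $\ell_\infty^2$ and $\R\oplus_\infty D$ are in $\K$, so is $\ell_\infty^2\oplus_\infty D$.
\item If $\ell_1^2\oplus_\infty D\in\K$, then $\ell_1^n\oplus_\infty D\in\K$ for all $n$.
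\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e$ be the positive unit vector of $\R$. Refine $\R e$ to $\ell_\infty^2$, so that $e=e'+e''$ with $e',e''$ disjoint positive unit vectors. For $d\in D$ we have $|se'+te''+d|\le\max(|s|,|t|)e+|d|$. Hence $\|se'+te''+d\|=\max(|s|,|t|,\|d\|)$.

(2) Suppose that $\ell_1^n\oplus_\infty D\in\K$, and let $a_1,\dots,a_n$ be the basis of $\ell_1^n$. Refine $\R a_n\oplus_\infty D$ to $\ell_1^2\oplus_\infty D$, so that $a_n=(a'+a'')/2$. A norm one functional equal to $1$ at each $a_i$ is also equal to $1$ at $a'$ and $a''$. So $a_1,\dots,a_{n-1},a',a''$ span $\ell_1^{n+1}$. Each of these vectors $a$ satisfies $\|a+d\|\le1$ for $d\in\mathbf B(D)$. By convexity they span $\ell_1^{n+1}\oplus_\infty D$ together with $D$.
\end{proof}

The next argument is a lattice version of the principle that an almost transitive norm is as convex as any equivalent norm (compare \cite{Fi}).

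\begin{proposition}\label{p:exponent}
If $\K\not\subseteq\mathcal M$, then $\ell_p^2\in\K\subseteq\mathcal C_p$ for some $1\le p<\infty$.
\end{proposition}

\begin{proof}
Let $p=\sup\{r\ge1:\K\subseteq\mathcal C_r\}$. Then $p<\infty$ because $\K\not\subseteq\mathcal M$, and $\K\subseteq\mathcal C_p$ by continuity. Passing to $\K^{(1/p)}$, we may assume $p=1$.

Suppose that $\ell_1^2\notin\K$. Since $\K$ is closed, there is $r>1$ such that $\|x+y\|\le2^{1/r}\max(\|x\|,\|y\|)$ for disjoint $x,y$ in any member of $\K$. A sum of at most $2^k$ disjoint vectors of norm at most one therefore has norm at most $2^{k/r}$. Fix $1<s<r$. If $x_1,x_2,\dots$ are disjoint, with nonincreasing norms and $\sum\|x_i\|^s=1$, then $\|x_i\|\le i^{-1/s}$. Summing over dyadic blocks gives $\|\sum x_i\|\le\sum_{k\ge0}2^{k/r-k/s}$. Thus the members of $\K$ satisfy an upper $s$-estimate with a common constant.

Fix $1<u<s$. A lattice with an upper $s$-estimate has a finite $u$-convexity constant \cite[Theorem 1.f.7]{LT}. Applying this to the $\ell_\infty$-sum of a set of representatives of $\K$, we obtain a least constant $L<\infty$ such that
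\[ \Big\|\Big(\sum_i|x_i|^u\Big)^{1/u}\Big\|^u\le L\sum_i\|x_i\|^u \]
throughout $\K$. Take nonzero $x_i\ge0$ in a member of $\K$, put $x=(\sum x_i^u)^{1/u}$, and write $\|x\|^u=\lambda\sum\|x_i\|^u$. The ideal generated by $x$ is a refinement of $\R x$. Refine each $\R x_i$ in turn to a copy of this ideal. Then $x_i=(\sum_jx_{ij}^u)^{1/u}$ with $\|x_i\|^u=\lambda\sum_j\|x_{ij}\|^u$. Consequently $x=(\sum_{i,j}x_{ij}^u)^{1/u}$ and $\lambda^2\le L$. Taking the supremum over $\lambda$ gives $L^2\le L$, so $L=1$. Hence $\K\subseteq\mathcal C_u$, contradicting $p=1$.
\end{proof}

We know very little about the norm on an amalgam of $\ell_1^m$ and $\ell_\infty^N$ over a line. It is nevertheless determined on a large sublattice.

\begin{proposition}\label{p:lower}
If $\ell_1^2,\ell_\infty^2\in\K$, then $\mathcal L_1\subseteq\K$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:doubling}, $\K$ contains all $\ell_1^m$ and all $\ell_\infty^N$. Fix $m,n$, and let $\Sigma$ be the set of maps $\sigma:\{1,\dots,m\}\to\{1,\dots,n\}$. Let $a_1,\dots,a_m$ be the basis of $\ell_1^m$ and $x=\frac1m\sum a_i$. Refine $\R x$ to $\ell_\infty(\Sigma)$, so that $x=\sum_\sigma b_\sigma$ with the $b_\sigma$ disjoint positive unit vectors. The vectors $c_{i\sigma}=(a_i/m)\wedge b_\sigma$ are disjoint, and
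\[ \sum_\sigma c_{i\sigma}=a_i/m,\qquad\sum_ic_{i\sigma}=b_\sigma. \]
Put $e_{ik}=m\sum_{\sigma(i)=k}c_{i\sigma}$. Given $t_{ik}\ge0$, let $y=\sum t_{ik}e_{ik}$. Since $y\le\sum_i(\max_kt_{ik})a_i$, we have $\|y\|\le\sum_i\max_kt_{ik}$.

Choose $\sigma$ with $t_{i\sigma(i)}=\max_kt_{ik}$ for all $i$, and a positive norm one functional $\phi$ with $\phi(b_\sigma)=1$. The $m$ numbers $\phi(c_{i\sigma})$ are at most $1/m$ and add up to $1$, so each equals $1/m$. Thus $\|y\|\ge\phi(y)\ge\sum_i\max_kt_{ik}$. The $e_{ik}$ therefore span $\ell_1^m(\ell_\infty^n)$, and Lemma \ref{l:measures}(2) applies.
\end{proof}

\subsection{Classes omitting $\ell_1^2\oplus_\infty\R$}

In this subsection we assume $\mathcal L_1\subseteq\K$. Let $x,y$ be nonzero disjoint positive vectors in a member of $\K$, with measure $\mu$, and let $A_1,\dots,A_m$ be a Borel partition of $S_2$. After an enlargement we can write $x=\sum x_i$ and $y=\sum y_i$, with all $x_i,y_i$ positive and disjoint, so that
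\begin{equation}\label{e:split}
\Big\|\sum_i(s_ix_i+t_iy_i)\Big\|=\sum_i\int_{A_i}\max(|s_i|w_1,|t_i|w_2)\,d\mu .
\end{equation}
Indeed, the right side defines a member of $\mathcal L_1$ that refines the span of $x$ and $y$. We call this \textit{splitting $(x,y)$ along the partition}.

Call disjoint positive vectors $x,y$ an \textit{additive pair} if $\|x+y\|=\|x\|+\|y\|$. Equivalently, some positive norm one functional norms both. This property is unaffected by rescaling $x$ or $y$.

\begin{lemma}\label{l:reweight}
Let $x_1,x_2,z$ be nonzero disjoint positive vectors in a member of $\K$. Suppose that $(x_1,x_2)$ is additive and $\|x_j+z\|=\|x_j\|$ for $j=1,2$. Then $\ell_1^2\oplus_\infty\R\in\K$.
\end{lemma}

\begin{proof}
Scale the three vectors so that $\|z\|=1$, and fix $\varepsilon>0$. The $x_j$ may be much longer than $z$, so we shall shorten them. Let $\mu$ be the measure of $(x_1,z)$. Since $\int\max(w_1,w_2)\,d\mu=\int w_1\,d\mu$, we have $w_1=1$ almost everywhere. Also $\mu(S_2)=\|x_1\|$ and $\int w_2\,d\mu=1$. Take $m\ge\|x_1\|/\varepsilon$, and split $(x_1,z)$ along a partition with $(i-1)/m\le w_2\le i/m$ on $A_i$. This gives $x_1=\sum_ix_{1i}$ with $\|x_{1i}\|=\mu(A_i)$. For $u_1=\sum_i\frac imx_{1i}$, formula \eqref{e:split} yields
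\[ 1\le\sum_i\frac im\|x_{1i}\|=\|u_1+z\|\le1+\varepsilon. \]
Next do the same with $(x_2,z)$ to obtain vectors $x_{2i}$ and $u_2$.

In the resulting lattice, let $\phi$ be a positive norm one functional norming $x_1+x_2$. As $\|x_1+x_2\|=\sum_{j,i}\|x_{ji}\|$, it norms every $x_{ji}$. Hence $\phi(u_1),\phi(u_2)\ge1$. The vectors $u_1,u_2,z$ are disjoint, and for $r,s,t\ge0$ we get
\[ \max(r+s,t)\le\|ru_1+su_2+tz\|\le(1+\varepsilon)\max(r+s,t). \]
The upper bound follows from $ru_1+su_2+tz\le r(u_1+z)+s(u_2+z)+(t-r-s)^+z$. Since $\K$ is closed, the lemma follows.
\end{proof}

\begin{lemma}\label{l:additive}
Suppose that $\ell_1^2\oplus_\infty\R\notin\K$. If $(x_1,x_2)$ is an additive pair in a member of $\K$, and $y_j\ge0$ lies in the ideal generated by $x_j$, then $(y_1,y_2)$ is additive.
\end{lemma}

\begin{proof}
By rescaling and treating one coordinate at a time, it suffices to prove that $(y,x_2)$ is additive when $0\le y\le x_1$. Suppose it is not. Then its measure $\mu$ is not concentrated on $\{(1,0),(0,1)\}$, so $A=\{w:w_1,w_2\ge\delta\}$ has positive measure for some $0<\delta\le1$. Split $(y,x_2)$ along $A$ and its complement. Let $y'$ be the part of $y$ corresponding to $A$, and put $z=\delta y'$. Then $0\neq z\le x_1$, and \eqref{e:split} gives $\|x_2+z\|=\|x_2\|$.

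Let $\phi$ be a positive norm one functional on the enlarged lattice that norms $x_1$ and $x_2$. Then $\phi(z)=0$, so $\phi$ vanishes on the atoms in the support of $z$. Let $\tilde x_1$ be obtained from $x_1$ by setting those coordinates equal to zero. We have $\phi(\tilde x_1)=\|x_1\|$ and $\tilde x_1+z\le x_1$. Hence $(\tilde x_1,x_2)$ is additive and $\|\tilde x_1+z\|=\|\tilde x_1\|$. Lemma \ref{l:reweight}, applied to $\tilde x_1,x_2,z$, gives a contradiction.
\end{proof}

\begin{proposition}\label{p:omit}
If $\mathcal L_1\subseteq\K$ and $\ell_1^2\oplus_\infty\R\notin\K$, then $\K=\mathcal L_1$.
\end{proposition}

\begin{proof}
We first show that $\K(n)$ is a convex cone. Let $N',N''\in\K(n)$ be nonzero. Starting from $\ell_1^2$, refine its two coordinate lines to lattices spanned by tuples $\overline x$ and $\overline y$ with $N_{\overline x}=N'$ and $N_{\overline y}=N''$. By Lemma \ref{l:additive}, the tuple $(x_i+y_i)_i$ has seminorm $N'+N''$.

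It follows that $\{N\in\K(n):N(1,\dots,1)=1\}$ is compact and convex in the topology of pointwise convergence. Let $N=N_{\overline x}$ be an extreme point. Fix $t\in(0,\infty)^n$ and $I\subseteq\{1,\dots,n\}$, and put $x=\sum_{i\in I}t_ix_i$ and $y=\sum_{i\notin I}t_ix_i$. We claim that
\begin{equation}\label{e:max}
\|x+y\|=\max(\|x\|,\|y\|).
\end{equation}
We may assume $x,y\neq0$. Let $\mu$ be their measure. Splitting along a Borel set $A$ and its complement gives $x=x'+x''$ and $y=y'+y''$, where $(x'+y',x''+y'')$ is additive. Let $x_i'$ and $x_i''$ be the restrictions of $x_i$ to the supports of these two vectors. By Lemma \ref{l:additive}, $N=N_{\overline{x}'}+N_{\overline{x}''}$. Extremality gives $N_{\overline{x}'}=\lambda N$ for some $\lambda\ge0$. In particular,
\[ \int_Aw_1\,d\mu=\|x'\|=\lambda\|x\|,\qquad\int_Aw_2\,d\mu=\|y'\|=\lambda\|y\|. \]
Since $A$ was arbitrary, $\|y\|w_1=\|x\|w_2$ almost everywhere. So $\mu$ is concentrated at one point, which proves \eqref{e:max}.

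By continuity \eqref{e:max} holds for all $t\ge0$, and induction gives $N(t)=\max_i|t_i|\|x_i\|$. Every extreme point thus belongs to the closed convex cone $\mathcal L_1(n)$. By the Krein--Milman theorem, $\K(n)\subseteq\mathcal L_1(n)$.
\end{proof}

\subsection{Classes containing $\ell_1^2\oplus_\infty\R$}

If $\ell_1^2\oplus_\infty\R\in\K$, we can refine either atom of $\ell_\infty^2$ to an $\ell_1$-space without changing its relation to the other atom. Doing this to both atoms leaves no useful upper bound on the sum of two new pieces. We get around this by refining the two sides alternately and averaging along the resulting path.

\begin{lemma}\label{l:path}
If $\ell_1^2\oplus_\infty\R\oplus_\infty D\in\K$, then $\ell_1^2\oplus_\infty\ell_1^2\oplus_\infty D\in\K$.
\end{lemma}

\begin{proof}
Fix $n\ge2$. By Lemma \ref{l:doubling}, $R=\ell_1^n\oplus_\infty\R\oplus_\infty D$ belongs to $\K$. In a member of $\K$ containing $D$, call positive unit vectors $a,b$ \textit{linked} if they are disjoint from each other and from $D$, and $\|a+b+d\|=1$ for all $d\in\mathbf B(D)$. Together with $D$ they then span $\ell_\infty^2\oplus_\infty D$. Refining this lattice to $R$, we write $a$ as the average of $n$ disjoint unit vectors, each linked to $b$. Call any one of them, say $a'$, a \textit{successor} of $a$. Then $a'/n$ is a component of $a$, and every norm one functional equal to $1$ at $a$ is equal to $1$ at $a'$.

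Start with linked vectors $a_0,b_0$. For $0\le j<2n$, choose a successor $a_{j+1}$ of $a_j$ linked to $b_j$, and then a successor $b_{j+1}$ of $b_j$ linked to $a_{j+1}$. Enlargements preserve links, so in the final lattice any two consecutive terms of
\[ a_0,\ b_0,\ a_1,\ b_1,\ \dots,\ a_{2n},\ b_{2n} \]
are linked. For $0\le j<2n$ put $\tilde a_j=a_j-a_{j+1}/n$ and $\tilde b_j=b_j-b_{j+1}/n$. These $4n$ vectors are positive and pairwise disjoint. For $i=0,1$ define
\[ x_i=\frac1n\sum_{\substack{0\le j<2n\\ j\equiv i\ (\mathrm{mod}\ 2)}}\tilde a_j,\qquad
y_i=\frac1n\sum_{\substack{0\le j<2n\\ j\equiv i\ (\mathrm{mod}\ 2)}}\tilde b_j. \]

Let $\phi,\psi$ be positive norm one functionals with $\phi(a_0)=\psi(b_0)=1$. Then $\phi(a_j)=\psi(b_j)=1$ for all $j$, so $\phi(x_i)=\psi(y_i)=1-1/n$.

Each of $x_0+y_0$, $x_1+y_1$ and $x_1+y_0$ is dominated by an average of sums of linked vectors. For the remaining pair we have
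\[ x_0+y_1\le\frac{a_0}{n}+\frac1n\sum_{\substack{0\le j<2n\\ j\text{ odd}}}(a_{j+1}+b_j). \]
Hence $\|x_i+y_k+d\|\le1+1/n$ for $i,k\in\{0,1\}$ and $d\in\mathbf B(D)$.

Now let $s_i,t_i\ge0$ and $d\in D_+$ satisfy $\max(s_0+s_1,\,t_0+t_1,\,\|d\|)=1$. Using $\phi$ and $\psi$ for the lower bound, and convexity and monotonicity for the upper bound, we obtain
\[ 1-\frac1n\le\|s_0x_0+s_1x_1+t_0y_0+t_1y_1+d\|\le1+\frac1n. \]
Since $n$ was arbitrary and $\K$ is closed, the lemma follows.
\end{proof}

\begin{proposition}\label{p:contain}
If $\ell_1^2\oplus_\infty\R\in\K$, then $\K=\mathcal C_1$.
\end{proposition}

\begin{proof}
Put $T_m=\ell_\infty^m(\ell_1^2)\oplus_\infty\R$, so that $T_0=\R$ and $T_1\in\K$. Suppose that $T_m\in\K$ with $m\ge1$. By Lemma \ref{l:doubling}(1), $\K$ contains
\[ T_m\oplus_\infty\R=\ell_1^2\oplus_\infty\R\oplus_\infty T_{m-1}. \]
By Lemma \ref{l:path}, it contains $\ell_1^2\oplus_\infty\ell_1^2\oplus_\infty T_{m-1}=T_{m+1}$. Thus $\ell_\infty^m(\ell_1^2)\in\K$ for every $m$. Applying Lemma \ref{l:doubling}(2) to each summand gives $\ell_\infty^m(\ell_1^n)\in\K$, and (T1) finishes the proof.
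\end{proof}

\begin{proof}[Proof of Theorem \ref{t:classes}]
Proposition \ref{p:examples} shows that (3) implies (1), and clearly (1) implies (2). Assume (2). If $\K\subseteq\mathcal M$, then $\K=\mathcal M$ by Lemma \ref{l:doubling}(1). Otherwise take $p$ as in Proposition \ref{p:exponent}. The closed class $\K^{(1/p)}$ has the RP and contains $\ell_1^2$ and $\ell_\infty^2$. By Propositions \ref{p:lower}, \ref{p:omit} and \ref{p:contain}, it is $\mathcal L_1$ or $\mathcal C_1$. Hence $\K$ is $\mathcal L_p$ or $\mathcal C_p$.
\end{proof}

\section{The Fra\"iss\'e lattices of infinite cotype}\label{s:lattices}

The existence of a Fra\"iss\'e $M$-space is proved in \cite{FLMT}. We use the following explicit model. Let $M_n=\ell_\infty^{n!}$, and embed $M_n$ into $M_{n+1}$ by writing each normalized atom $e$ of $M_n$ as
\[ e=\sum_{j=1}^{n+1}\frac j{n+1}\,e^j, \]
where the $e^j$ are the normalized atoms of $M_{n+1}$. Let $\M$ be the completion of $\bigcup M_n$. We write $L_p(\M)$ for $L_p([0,1];\M)$, and $\BL^{(p)}$ for the $p$-convexification of $\BL$.

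\begin{theorem}\label{t:lattices}
The lattices $\M$, $L_p(\M)$ and $\BL^{(p)}$, $1\le p<\infty$, are finitely branchable Fra\"iss\'e lattices, with classes $\mathcal M$, $\mathcal L_p$ and $\mathcal C_p$ respectively.

If $X$ is any Fra\"iss\'e lattice of infinite cotype, then $\K_X$ is one of these classes. If $X$ is also finitely branchable, it is isometric to exactly one of these lattices.
\end{theorem}

Say that $X$ has the \textit{Extension Property} (EP) if for all $k\in\N$ and $\varepsilon>0$ there is $\delta=\delta(k,\varepsilon)>0$ such that the following holds. Given a $k$-dimensional sublattice $E\subseteq X$, a $(1+\delta)$-embedding $h:E\to F\in\K_X$, and $C>1$, there is a $C$-embedding $g:F\to X$ with $\|gh-\id_E\|<\varepsilon$.

\begin{lemma}\label{l:age}
If $X$ is Fra\"iss\'e, then $X$ has the EP and $\K_X$ has the RP.
\end{lemma}

\begin{proof}
Let $h$ and $C$ be as above. We may assume $C\le1+\delta$. Choose any $C$-embedding $g_0:F\to X$. Then $g_0h$ is a $(1+\delta)^2$-embedding. If $\delta$ is small enough in terms of $k$ and $\varepsilon$, some automorphism $U$ satisfies $\|U|_E-g_0h\|<\varepsilon$. Take $g=U^{-1}g_0$.

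Now let $E\subseteq F\in\K_X$, and let $R\in\K_X$ refine $E$. By the EP there are $C_n$-embeddings $f_n:F\to X$ and $g_n:R\to X$ with $C_n\to1$ and $\|(f_n-g_n)|_E\|\to0$. They induce embeddings of $F$ and $R$ into an ultrapower of $X$ that agree on $E$. By ($*$), their ranges generate a finite dimensional lattice $G$. The atoms of $G$ have disjoint positive representatives, since positive representatives $x_i$ may be replaced by $(x_i-\bigvee_{j\ne i}x_j)^+$. Hence $G\in\K_X$.
\end{proof}

The next lemma is the usual approximate back and forth argument, as in \cite{KS} and \cite[Theorem 5.4]{T1}.

\begin{lemma}\label{l:unique}
Let $X$ and $Y$ be finitely branchable lattices with the EP such that $\K_X=\K_Y$. Then $X$ and $Y$ are isometric, and they are Fra\"iss\'e.
\end{lemma}

\begin{proof}
Let $(X_m)$ and $(Y_m)$ be increasing sequences of finite dimensional sublattices with dense unions. Choose $\delta(k,\varepsilon)\le\varepsilon$ valid for both lattices, and fix $0<\varepsilon<1$. Let $E\subseteq X$ be a $k$-dimensional sublattice, and let $f:E\to Y$ be a $C$-embedding with $C<1+\delta(k,\varepsilon)$. Both assertions will follow once we find an isometry $U:X\to Y$ with $\|U|_E-f\|\le5\varepsilon$.

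By (T2), after an arbitrarily small perturbation we have a $(1+\delta(k,\varepsilon))$-embedding $f_0:E_0\to E_1$, where $E_0$ lies in some $X_m$ and $E_1$ is some $Y_m$. Put $\varepsilon_n=2^{-n}\varepsilon$. Applying the EP and (T2) alternately in $X$ and in $Y$, we obtain $(1+\delta(\dim E_n,\varepsilon_n))$-embeddings $f_n:E_n\to E_{n+1}$ with
\[ \|f_{n+1}f_n-\id_{E_n}\|<\varepsilon_n. \]
Here $E_n\subseteq E_{n+2}$, and for $n\ge2$ the lattice $E_n$ is $X_m$ or $Y_m$ for some $m\ge n$, according as $n$ is even or odd. On $E_n$ we have
\[ \|f_{n+2}-f_n\|\le\|f_{n+2}\|\,\|\id-f_{n+1}f_n\|+\|f_{n+2}f_{n+1}-\id\|\,\|f_n\|\le3\varepsilon_n. \]
So $(f_{2n})$ and $(f_{2n+1})$ converge pointwise on the dense unions, and their limits extend to mutually inverse isometries $U$ and $U^{-1}$. Finally $\|U|_{E_0}-f_0\|\le\sum_n3\varepsilon_{2n}=4\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattices}]
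We treat the three kinds of examples in turn.

\textit{The lattice $\M$.} It is a finitely branchable $M$-space, and $\K_\M=\mathcal M$. By Lemma \ref{l:unique} it suffices to prove the EP. Let $u_1,\dots,u_k$ be the normalized atoms of $E\subseteq\M$, and let $h:E\to\ell_\infty^m$ be a $(1+\delta)$-embedding. Normalizing the vectors $h(u_i)$ changes $h$ by at most $\delta$ and makes it an embedding. By (T2) we may also assume $E\subseteq M_n$, with $n$ as large as we like. Write $h(u_i)=\sum_{j\in I_i}c_je_j$, where the sets $I_i$ partition $\{1,\dots,m\}$, $0\le c_j\le1$, and $c_{j(i)}=1$ for some $j(i)\in I_i$.

The vector $u_i$ has coefficient $1$ at some normalized atom of $M_n$. It therefore has coefficients $\frac1{n+1},\dots,\frac n{n+1},1$ at certain normalized atoms of $M_{n+1}$. For $j\in I_i\setminus\{j(i)\}$ choose distinct atoms $g(e_j)$ among the first $n$ of these, so that the corresponding coefficient $d_j$ is within $\delta$ of $c_j$. Put
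\[ g(e_{j(i)})=u_i-\sum_{j\in I_i\setminus\{j(i)\}}d_j\,g(e_j). \]
The vectors $g(e_j)$ are disjoint positive unit vectors. So $g$ is an embedding, and $\|gh-\id_E\|\le\delta$. This proves the EP with $\delta=\varepsilon/3$.

\textit{The lattices $L_p(\M)$.} The dyadic step functions with values in $\bigcup M_n$ show that $L_p(\M)$ is finitely branchable and contains every $\ell_p^m(\ell_\infty^n)$. Disjoint positive $x_1,\dots,x_k\in L_p(\M)$ satisfy
\begin{equation}\label{e:bochner}
\Big\|\sum_it_ix_i\Big\|^p=\int_0^1\max_i|t_i|^p\|x_i(s)\|^p\,ds.
\end{equation}
Hence its class is $\mathcal L_p$.

To prove that it is Fra\"iss\'e, take disjoint positive $k$-tuples $\overline x^n$ and $\overline y^n$ such that $\|x_i^n\|=1$ and $x_i^n\mapsto y_i^n$ is a $(1+1/n)$-embedding. It suffices to find, along a subsequence, automorphisms $U_n$ with $\|U_nx_i^n-y_i^n\|\to0$ for each $i$. We may assume that $N_{\overline x^n}$ and $N_{\overline y^n}$ converge, necessarily to the same limit. By (T2) we may take all the vectors to be step functions. After a further small change, neither $\sum_ix_i^n$ nor $\sum_iy_i^n$ vanishes anywhere.

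Apply to each tuple an automorphism $x\mapsto(\tau')^{1/p}\,x\circ\tau$, with $\tau$ a suitable increasing piecewise affine homeomorphism of $[0,1]$. This makes $\max_i\|x_i^n(s)\|$ and $\max_i\|y_i^n(s)\|$ constant in $s$. The two constants have the same positive limit. By \eqref{e:bochner} and Lemma \ref{l:measures}(1), the distributions of the uniformly bounded functions $(\|x_i^n(\cdot)\|)_{i\le k}$ and $(\|y_i^n(\cdot)\|)_{i\le k}$ have the same weak$^*$ limit. They can therefore be coupled so that the difference tends to zero in $L_p$. Since they are step functions, the coupling is realized by an interval exchange. After applying it to $\overline x^n$, we have
\[ \int_0^1\big|\,\|x_i^n(s)\|-\|y_i^n(s)\|\,\big|^p\,ds\to0\qquad(i\le k). \]
Consider an interval on which the two tuples take constant values $(a_i)$ and $(b_i)$. For the indices with $a_i,b_i\neq0$, the assignment $a_i/\|a_i\|\mapsto b_i/\|b_i\|$ defines an embedding. As $\M$ is Fra\"iss\'e, it has an automorphism $V$ with $\|Va_i-b_i\|\le|\,\|a_i\|-\|b_i\|\,|+1/n$ for all $i$. Applying these automorphisms pointwise, interval by interval, gives $U_n$.

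\textit{The lattices $\BL^{(p)}$.} Let $f:E\to\BL$ be a $(1+\delta)$-embedding of a finite dimensional sublattice. As in \cite[Theorem 3.15]{T1}, the formulas
\[ g(x)=\Big(x,\frac{f(x)}{1+\delta}\Big),\qquad h(f(x))=\Big(\frac x{1+\delta},f(x)\Big) \]
define embeddings of $E$ and $f(E)$ into $E\oplus_\infty f(E)$ with $\|g-hf\|\le\delta$. Regard this sum as a sublattice of $\BL$. By (T3), we can approximate $g$ and $h$ by automorphisms $U$ and $V$ so that $\|V^{-1}U|_E-f\|<2\delta$. Thus $\BL$ is Fra\"iss\'e, and its class is $\mathcal C_1$.

Finite dimensional sublattices and automorphisms of $\BL$ correspond to those of $\BL^{(p)}$ under $x\mapsto x^{1/p}$, and $C^p$-embeddings correspond to $C$-embeddings. For $x,y\ge0$ we have $\|x^{1/p}-y^{1/p}\|^p\le\|x-y\|$. Hence $\BL^{(p)}$ is finitely branchable with class $\mathcal C_p$, and applying the inequality to the images of normalized atoms shows that it is Fra\"iss\'e.

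Finally, let $X$ be a Fra\"iss\'e lattice of infinite cotype. The class $\K_X$ contains $\ell_\infty^2$ and has the RP by Lemma \ref{l:age}. Theorem \ref{t:classes} identifies it. If $X$ is finitely branchable, Lemmas \ref{l:age} and \ref{l:unique} show that it is isometric to the example with the same class.
\end{proof}

\section{Some consequences of the classification}\label{s:consequences}

Universality is built into the construction of $\BL$. The classification shows that it already follows from homogeneity and a single small sublattice.

\begin{corollary}\label{c:universal}
A Fra\"iss\'e lattice $X$ containing $\ell_1^2\oplus_\infty\R$ contains every separable Banach lattice isometrically. If $X$ is finitely branchable, it is isometric to $\BL$.
\end{corollary}

\begin{proof}
By Lemma \ref{l:age} and Proposition \ref{p:contain}, $\K_X=\mathcal C_1$. The second assertion now follows from Theorem \ref{t:lattices}. For the first, write $\BL=\overline{\bigcup Y_n}$ with $Y_n$ increasing and finite dimensional. The EP gives $C_n$-embeddings $f_n:Y_n\to X$ with $C_n\to1$ and $\|f_{n+1}|_{Y_n}-f_n\|<2^{-n}$. Their limit embeds $\BL$ into $X$.
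\end{proof}

By a \textit{variety} we mean a class of Banach lattices, not all zero, that is closed under isometries, closed sublattices, $\ell_\infty$-sums and quotients by closed ideals.

\begin{corollary}\label{c:varieties}
A variety $\mathcal V$ with the AP is either the class of all $M$-spaces or the class of all $p$-convex lattices for some $1\le p<\infty$.
\end{corollary}

\begin{proof}
A variety is closed under ultraproducts, so the finite dimensional members of $\mathcal V$ form a closed class $\K$. It contains $\ell_\infty^2$ and has the RP by ($*$). Being closed under $\oplus_\infty$, it is not any $\mathcal L_p$. So $\K=\mathcal C_p$ for some $1\le p\le\infty$, where $\mathcal C_\infty$ means $\mathcal M$.

Every member of $\mathcal V$ therefore satisfies an upper $p$-estimate with constant one. The last paragraph of the proof of Proposition \ref{p:exponent}, with the amalgamations carried out in $\mathcal V$, shows that it is $u$-convex whenever $1<u<p$. Hence it is $p$-convex, or an $M$-space if $p=\infty$.

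Conversely, every $M$-space embeds into some $\ell_\infty(\Gamma)$. For finite $p$, a $p$-convex lattice embeds into an $\ell_\infty$-sum of $L_p$-spaces, one for each positive norm one functional on its $p$-concavification. Each $L_p$-space in turn embeds into an ultraproduct of lattices $\ell_p^n$. So all these lattices belong to $\mathcal V$.
\end{proof}

The hypothesis $\ell_\infty^2\in\K$ enters our proof through Proposition \ref{p:lower}, which makes the splitting \eqref{e:split} available for every disjoint pair. We have no substitute for this in finite cotype, and we leave that case open.

\begin{question}\label{q}
Is every infinite dimensional separable Fra\"iss\'e lattice of finite cotype isometric to $L_p(L_q)$ for some $1\le p,q<\infty$?
\end{question}

\end{document}
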